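\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}

\begin{document}
\parindent=0pt
\parskip=2pt

\title[A short proof of the planar Weinstein conjecture]{A Short Proof of the
Strong Weinstein Conjecture for Planar Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbas, Cieliebak and Hofer proved that every Reeb flow of a planar contact
structure has a null-homologous collection of periodic orbits. We give a proof
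that needs no punctured curves, no compactness theorem from symplectic field
theory, and no generic perturbation. A symplectic cut along the binding turns
the pages into spheres, and these can be moved arbitrarily far into the negative
end of the symplectization. The periodic orbits are limits of level sets of the
spheres, and the limit is taken with the Arzel\`a--Ascoli theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since Hofer's paper \cite{Hofer}, the usual way to find periodic Reeb orbits by
holomorphic methods has been to let a family of curves degenerate and to study
the punctures of the limit. The proof of the Weinstein conjecture for planar
contact structures by Abbas, Cieliebak and Hofer \cite{ACH} follows this
pattern, as do its later variants. In this paper we show that the punctured
limit is not needed. We take a single level set from each curve and pass to a
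limit of loops. The rest of the proof consists of an explicit change of
coordinates and textbook facts about closed holomorphic spheres.

\subsection{The strong Weinstein conjecture}
Let $M$ be a closed three-manifold with a contact form $\lambda$, contact
structure $\xi=\ker\lambda$ and Reeb vector field $X$. We take $M$ to be
connected, which costs no generality. A {\em periodic orbit} $(x,T)$ is a
solution $x:\R/T\Z\to M$ of $\dot x=X(x)$, where $T>0$ is any period. Following
\cite{ACH}, the {\em strong Weinstein conjecture} for $\lambda$ asserts that
there are periodic orbits $(x_1,T_1),\dots,(x_n,T_n)$, $n\geq1$, with
$$
   [x_1]+\dots+[x_n]=0\quad\text{in }H_1(M;\Z).
$$
Taubes \cite{Taubes} proved by Seiberg--Witten theory that a periodic orbit
always exists. His theorem gives the strong conjecture when $c_1(\xi)$ is
torsion. The general case is listed as open in \cite{Hutchings-survey}.

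\subsection{Closed curves in a negative end}
Let $(W,\om)$ be a symplectic four-manifold without boundary, and let $J$ be a
compatible almost complex structure. A {\em negative end modelled on
$(M,\lambda)$} is a properly embedded copy of $(-\infty,0]\times M$ in $W$ on
which
\begin{equation}\label{eq:end}
   \om=d(e^a\lambda),\qquad J\p_a=X,\qquad J\xi=\xi,
\end{equation}
with $J|_\xi$ independent of the coordinate $a\in(-\infty,0]$. We will detect
periodic orbits by the following criterion, whose proof is elementary.

\begin{thm}\label{thm:criterion}
Let $(W,\om,J)$ have a negative end modelled on $(M,\lambda)$, and let $E>0$.
Suppose that for every integer $k\geq 1$ there is a closed connected embedded
$J$-holomorphic curve $C_k\subset W$ which meets $(-\infty,-k]\times M$ and
satisfies $\int_{C_k}\om\leq E$. Then the strong Weinstein conjecture holds for
$\lambda$, with $T_1+\dots+T_n\leq E$.
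\end{thm}

\subsection{Open books and the main result}
We use Giroux's definitions \cite{Giroux}, and write $S^1=\R/2\pi\Z$. An {\em
open book decomposition} of $M$ consists of a link $L$, the {\em binding}, and a
fibration $\phi:M\setminus L\to S^1$ which is the angular coordinate of the disc
on a tubular neighbourhood $L\times D^2$. The fibres of $\phi$ are the {\em
pages}.

\begin{defn}\label{def:Giroux}
A contact form $\alpha$ is a {\em Giroux form} for $(L,\phi)$ if $d\alpha$ is an
area form on every page, and $\alpha$ is positive on $L$ when $L$ is oriented as
the boundary of a page with this area form. A contact structure is {\em planar}
if it is the kernel of a Giroux form for an open book with pages of genus zero.
\end{defn}

\begin{thm}[Abbas--Cieliebak--Hofer \cite{ACH}]\label{thm:main}
Every contact form which defines a planar contact structure on a closed
three-manifold satisfies the strong Weinstein conjecture.
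\end{thm}

\begin{rem}[Earlier proofs]
(1) The proof in \cite{ACH} starts from a foliation of the symplectization by
holomorphic pages, see \cite{Abbas,Wendl-open}. It uses asymptotic formulas,
weighted Fredholm theory and intersection theory for punctured curves, and the
compactness theorem of symplectic field theory (SFT) \cite{BEHWZ}. Degenerate
contact forms are treated by approximation.

(2) The simplest earlier proof that we know is the one suggested by Etnyre and
recorded in the introduction of \cite{ACH}. It closes up the pages by
Eliashberg's cobordism \cite{Eliashberg} and then works with spheres. We take
this idea from Etnyre. For the cobordism see also \cite{Wendl-cob}, and for
arguments of this type in higher dimensions see \cite{GZ,DGZ,SZ}. In this
approach, too, the orbits are obtained by making $\lambda$ nondegenerate,
applying SFT compactness to get a holomorphic building, taking the asymptotic
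orbits of its lowest level, and removing the perturbation. The statement closest
to Theorem~\ref{thm:criterion} is proved in this way, for spheres, in
\cite[Section 4.3]{SZ}.
\end{rem}

\begin{rem}[The present proof]
(1) The main simplification is that the four steps just listed are replaced by
Stokes' theorem, an isoperimetric inequality and the Arzel\`a--Ascoli theorem
(Sections~\ref{ss:loops} and~\ref{ss:conclusion}). The other is that
Eliashberg's cobordism is obtained by one symplectic cut in the sense of Lerman
\cite{Lerman}, so there is no handle to shape or glue. The only results on
holomorphic curves that we quote are those of Section~\ref{sec:recollections}.
Etnyre's approach needs these as well.

(2) Several ingredients are borrowed. Lemma~\ref{lem:normal} is well known,
compare \cite[Section 3]{DGZ}, and our proof uses the device of
Thurston--Winkelnkemper \cite{TW} and Giroux \cite{Giroux}.
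Proposition~\ref{prop:deep} is a form of the continuity argument of Gromov
\cite{Gromov} and McDuff \cite{McDuff}. The principle that curves with little
$d\lambda$-area follow the flow goes back to \cite{Hofer}. It is applied to
level sets by Fish--Hofer \cite{FH} and Prasad \cite{Prasad}, who obtain
invariant sets and measures. It is also used without genus bounds, through
Taubes's compactness theorem for currents, in \cite{Hutchings-index}. We have
not seen the direct passage from level sets to periodic orbits by
Lemma~\ref{lem:short} elsewhere.
\end{rem}

\section{Recollections on holomorphic spheres}\label{sec:recollections}

Let $(W,\om)$ be a symplectic four-manifold without boundary and $J$ any
compatible almost complex structure. A {\em simple sphere} is a nonconstant
$J$-holomorphic map $S^2\to W$ which is not a multiple cover. We identify it
with its image. The theorems below are often stated for closed $W$, but they and
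their proofs involve only a neighbourhood of a compact set containing the curves.

\subsection{Intersections}
The first result combines positivity of intersections with the adjunction
formula, see \cite[Section 2.6 and Appendix E]{MS} or
\cite[Chapter 2]{Wendl-book}.

\begin{thm}\label{thm:int}
{\rm(a)} Distinct simple spheres $S,S'$ satisfy $S\cdot S'\geq0$, with equality
if and only if they are disjoint.

{\rm(b)} For a simple sphere $S$ we have $c_1(S)=S\cdot S+2-2\delta(S)$, where
$\delta(S)\geq0$ is an integer which vanishes if and only if $S$ is embedded.
\end{thm}

\subsection{An implicit function theorem}
The second result is the basic case of automatic transversality
\cite{Gromov,HLS}, see also \cite[Chapter 2]{Wendl-book}.

\begin{thm}\label{thm:ift}
An embedded $J$-holomorphic sphere $C$ with $C\cdot C=0$ has an open
neighbourhood which is foliated by embedded $J$-holomorphic spheres homologous
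to $C$.
\end{thm}

\subsection{Gromov compactness}
We need the compactness theorem for closed spheres \cite{Gromov},
\cite[Chapter 5]{MS} in the following form. It is obtained by replacing each
nonconstant component of the limiting stable map by the underlying simple sphere.

\begin{thm}\label{thm:Gromov}
Let $C_k$ be embedded $J$-holomorphic spheres in a fixed class $A\in H_2(W;\Z)$
and in a fixed compact subset of $W$. Suppose that points $p_k\in C_k$ converge
to $p$. Then there are distinct simple spheres $S_1,\dots,S_m$, whose union is
connected and contains $p$, and integers $d_i\geq1$ such that $A=\sum d_i[S_i]$.
\end{thm}

\section{Proof of the main result}

\subsection{A normal form for Giroux forms}
Let $\alpha_0$ be a Giroux form for an open book $(L,\phi)$. The binding is
nonempty by Stokes' theorem. The pages are connected, because $M\setminus L$ is
connected and $\phi$ has degree $\pm1$ on a meridian of $L$. Near each component
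of $L$ we have coordinates $(\theta,re^{i\phi})\in S^1\times D^2$.

Orient $M$ by $\alpha_0\wedge d\alpha_0$. After changing the signs of $\theta$
and $\phi$ if necessary, we have $\alpha_0(\p_\theta)>0$ on $L$ and
$d\phi\wedge d\alpha_0>0$ on $M\setminus L$. By Definition~\ref{def:Giroux} the
pages are then oriented near $L$ by $d\theta\wedge dr$, and so $M$ is oriented
by $r\,d\theta\wedge dr\wedge d\phi$.

\begin{lem}\label{lem:normal}
There is a Giroux form $\alpha$ for $(L,\phi)$ such that $\ker\alpha$ is
isotopic to $\ker\alpha_0$ and, for some $K>0$ and $\eps\in(0,1)$,
\begin{equation}\label{eq:normal}
   \alpha=(1-r^2)\,d\theta+Kr^2\,d\phi\qquad\text{on }\{r\leq\eps\}.
\end{equation}
\end{lem}

\begin{proof}
After multiplying $\alpha_0$ by a small constant, we have
$0<\alpha_0(\p_\theta)<1-r^2$ on a neighbourhood $N=\{r\leq\rho\}$ of $L$. Let
$\chi(r)$ be nonincreasing, equal to $1$ near $0$ and to $0$ near $\rho$, and put
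$$
   \alpha_1=(1-\chi)\,\alpha_0+\chi\,(1-r^2)\,d\theta .
$$
This form equals $\alpha_0$ outside $N$. On a page inside $N$,
$$
   d\alpha_1=(1-\chi)\,d\alpha_0
   +\Bigl[2r\chi-\chi'\cdot\bigl(1-r^2-\alpha_0(\p_\theta)\bigr)\Bigr]
   d\theta\wedge dr>0 .
$$
Hence the forms $\alpha_s=(1-s)\alpha_0+s\alpha_1$, $s\in[0,1]$, satisfy
$d\phi\wedge d\alpha_s>0$ on $M\setminus L$ and $\alpha_s(\p_\theta)>0$ on $N$.

Let $h(r)$ be nondecreasing, equal to $r^2$ near $0$ and constant near $\rho$.
Extend it to $M$ by this constant and put $\sigma=h\,d\phi$. Since
$\sigma\wedge d\sigma=0$,
$$
   (\alpha_s+\kappa\sigma)\wedge d(\alpha_s+\kappa\sigma)
   =\alpha_s\wedge d\alpha_s+\kappa\Bigl[h\,d\phi\wedge d\alpha_s
   +h'\alpha_s(\p_\theta)\,d\theta\wedge dr\wedge d\phi\Bigr].
$$
Both terms in the bracket are smooth and nonnegative. The first is positive off
$L$ and the second is positive along $L$. Thus $\alpha_0+\kappa\sigma$ is a
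contact form for all $\kappa\geq0$, and if $K$ is large then $\alpha_s+K\sigma$
is a contact form for all $s\in[0,1]$. So $\alpha=\alpha_1+K\sigma$ is joined to
$\alpha_0$ through contact forms, and the two kernels are isotopic by Gray's
stability theorem \cite[Theorem 2.2.2]{Geiges}. Since $\sigma$ vanishes on the
pages and on $L$, the form $\alpha$ is a Giroux form. It satisfies
\eqref{eq:normal} for small $\eps$.
\end{proof}

\subsection{A symplectic cut}
From now on the pages have genus zero, $\alpha$ is as in
Lemma~\ref{lem:normal}, and $b=1+\eps^2$.

\begin{prop}\label{prop:cut}
There are a connected symplectic four-manifold $(W,\om)$ without boundary and a
smooth proper function $t:W\to(0,b)$ with the following properties.
\begin{itemize}
\item The part $\{t<1\}$ is $\bigl((0,1)\times M,\,d(t\alpha)\bigr)$, with $t$
the first coordinate.
\item The part $\{t>1\}$ is a fibre bundle over $(1,b)\times S^1$ with
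projection $(t,\phi)$, and its fibres are symplectic spheres.
\end{itemize}
\end{prop}

\begin{proof}
Start with $\bigl((0,b)\times M,\,d(t\alpha)\bigr)$. On the region
$\{r\leq\eps\}$ consider the function $\mu=t(1-r^2)$. Where $\mu\geq1$ we have
$t\geq1$ and $r^2<\eps^2/b$, so this set stays away from $\{r=\eps\}$. Define
$W$ by deleting $\{\mu>1\}$ and collapsing each $\theta$-circle in $\{\mu=1\}$
to a point. Then $W$ is Hausdorff and $t$ is proper on $W$. The part $\{t<1\}$
is unchanged, and every point can be joined to it by decreasing $t$, so $W$ is
connected.

Over each component of $\{r<\eps\}$ put
$$
   z=\sqrt{1-\mu}\;e^{-i\theta},\qquad w=\sqrt t\;re^{i\phi},
   \qquad\text{so that}\qquad t=1-|z|^2+|w|^2 .
$$
This identifies the corresponding part of $W$ with the open subset
$\{t<b,\ |w|^2<\eps^2t\}$ of $\C^2$. The collapsed circles correspond to
$\{z=0\}$, and away from them the identification is a diffeomorphism. We take it
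as a smooth chart. By \eqref{eq:normal}, for $z\neq0$ we have
$t\alpha=(1-|z|^2)\,d\theta+K|w|^2d\phi$, and therefore
$$
   d(t\alpha)=i\,dz\wedge d\bar z+Ki\,dw\wedge d\bar w .
$$
So $d(t\alpha)$ extends over $\{z=0\}$ to a symplectic form $\om$ on $W$.

Where $t>1$ we have $w\neq0$ in these charts, and $\phi=\arg w$. Hence
$(t,\phi)$ is a proper submersion on $\{t>1\}$, and thus a fibre bundle. The
fibre over $(t,\phi)$ arises from a page by deleting the collars
$\{r^2<1-1/t\}$ and collapsing each new boundary circle to a point. As the page
has genus zero, the fibre is a sphere. Near a collapsed point it is the graph
$w=e^{i\phi}\sqrt{t-1+|z|^2}$, on which $\om$ restricts to
$i\,dz\wedge d\bar z$. Elsewhere $\om$ restricts to $t\,d\alpha$. So the fibre
is symplectic.
\end{proof}

\subsection{Spheres in the negative end}\label{ss:deep}
Let $\lambda=g\alpha$ for a smooth function $g:M\to(0,1)$. The map
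\begin{equation}\label{eq:embed}
   (-\infty,0]\times M\to\{t<1\}\subset W,\qquad
   (a,x)\mapsto\bigl(e^ag(x),x\bigr)
\end{equation}
is a proper embedding into $W$ and pulls $\om$ back to $d(e^a\lambda)$. Fix
$t_1\in(1,b)$. Choose a compatible $J$ which makes the image of \eqref{eq:embed}
a negative end modelled on $(M,\lambda)$, and which on $\{t\geq t_1\}$ preserves
the tangent planes of the fibres and their $\om$-orthogonal complements. Such a
$J$ exists because the two regions are closed and disjoint, and the compatible
complex structures on a symplectic vector space form a contractible space.

Let $F\in H_2(W;\Z)$ be the class of the fibres, and let $\MM$ be the set of
embedded $J$-holomorphic spheres in the class $F$. It contains the fibres in
$\{t\geq t_1\}$. Any compact subset of $W$ misses the fibres with $t$ close to
$b$, so
\begin{equation}\label{eq:F}
   F\cdot A=0\qquad\text{for all }A\in H_2(W;\Z).
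\end{equation}
In particular $F\cdot F=0$, and $c_1(F)=2$ by Theorem~\ref{thm:int}(b). By
Theorem~\ref{thm:int}(a), a sphere in $\MM$ which meets $\{t\geq t_1\}$ is one of
the fibres there.

\begin{prop}\label{prop:deep}
For every $t_0>0$ some sphere in $\MM$ meets $\{t<t_0\}$.
\end{prop}

\begin{proof}
Let $U$ be the union of the spheres in $\MM$. It contains $\{t\geq t_1\}$ and is
open by Theorem~\ref{thm:ift}. Let $Z$ be the union of all simple spheres of
negative self-intersection. By Theorem~\ref{thm:int}(a) each homology class
contains at most one of them. So there are at most countably many, and $Z$ has
measure zero.

Moreover, $W\setminus Z$ is connected. Indeed, let $B$ be a coordinate ball and
$p\in B\setminus Z$. The lines joining $p$ to points of $Z\cap B$ fill a
countable union of smooth images of three-manifolds, which has measure zero.
Hence any two points of $B\setminus Z$ are joined in $B\setminus Z$ by segments
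to a common third point. This suffices, since $W$ is connected and two
overlapping balls have a common point outside $Z$.

Suppose now that $U\subset\{t\geq t_0\}$. We claim that every
$p\in\overline U\setminus U$ lies in $Z$. Choose $p_k\in C_k\in\MM$ with
$p_k\to p$. Since $t(p)<t_1$, for large $k$ the spheres $C_k$ lie in the compact
set $\{t_0\leq t\leq t_1\}$. Theorem~\ref{thm:Gromov} gives a connected union
$S_1\cup\dots\cup S_m$ through $p$ with $F=\sum d_i[S_i]$.

If $m=1$, then $S_1\cdot S_1=0$ and
$2=c_1(F)=2d_1\bigl(1-\delta(S_1)\bigr)$. This forces $d_1=1$ and
$\delta(S_1)=0$, so $S_1\in\MM$, contrary to $p\notin U$. Thus $m\geq2$, and
each $S_i$ meets some other $S_j$. By \eqref{eq:F} and Theorem~\ref{thm:int}(a),
$$
   d_i\,S_i\cdot S_i=-\sum_{j\neq i}d_j\,S_j\cdot S_i<0
$$
for every $i$. So $p\in Z$, as claimed.

It follows that the nonempty set $U\setminus Z$ is open and closed in
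$W\setminus Z$. Hence $W\setminus Z\subset U\subset\{t\geq t_0\}$. Then $Z$
contains the nonempty open set $\{t<t_0\}$, which is impossible.
\end{proof}

\subsection{A compactness statement for loops}\label{ss:loops}
In this subsection $\lambda$ is any contact form on $M$, and $J$ is a complex
structure on $\xi$ compatible with $d\lambda$. Give $M$ the metric which equals
$d\lambda(\cdot,J\cdot)$ on $\xi$ and makes $X$ a unit normal to $\xi$. Call a
smooth loop $x:\R/T\Z\to M$, $T>0$, {\em normalized} if
$\lambda(\dot x)\equiv1$. Its {\em period} is $T(x)=T=\int_x\lambda$, and its
{\em defect} is
$$
   D(x)=\int_0^T|\dot x-X(x)|^2\,d\tau .
$$
Since $\dot x-X(x)\in\xi$, we have $\int_0^T|\dot x|^2d\tau=T(x)+D(x)$. The key
point is that the period and the defect cannot both be small.

\begin{lem}\label{lem:short}
There is a constant $c>0$ such that $T(x)+D(x)\geq c$ for every normalized
loop $x$.
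\end{lem}

\begin{proof}
There is a $c>0$ such that every loop $x$ of length $\ell$ satisfies the
isoperimetric inequality
$$
   c\,\Bigl|\int_x\lambda\Bigr|\leq\ell^2 .
$$
To see this, cover $M$ by finitely many charts in which the metric is uniformly
equivalent to the Euclidean one and $\lambda$ has Lipschitz coefficients. Let
$\ell_0$ be a Lebesgue number of the cover. If $\ell\geq\ell_0$, then
$|\int_x\lambda|\leq\ell\leq\ell^2/\ell_0$. If $\ell<\ell_0$, then $x$ lies in
one chart. Freezing the coefficients of $\lambda$ at $x(0)$ gives an exact form
which differs from $\lambda$ by $O(\ell)$ along $x$. Hence
$\int_x\lambda=O(\ell^2)$, with a uniform constant.

For a normalized loop the Cauchy--Schwarz inequality now gives
$$
   c\,T(x)\leq\ell^2\leq T(x)\bigl(T(x)+D(x)\bigr),
$$
and we divide by $T(x)$.
\end{proof}

\begin{prop}\label{prop:loops}
Let $\Gamma_k$, $k\geq1$, be nonempty finite collections of normalized loops with
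$$
   \sum_{x\in\Gamma_k}[x]=0,\qquad \sum_{x\in\Gamma_k}T(x)\leq E,\qquad
   \sum_{x\in\Gamma_k}D(x)\longrightarrow0 .
$$
Then the strong Weinstein conjecture holds for $\lambda$, with
$T_1+\dots+T_n\leq E$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:short}, for large $k$ every loop in $\Gamma_k$ has period at
least $c/2$, so there are at most $2E/c$ loops. Pass to a subsequence along
which $\Gamma_k$ consists of a fixed number $n\geq1$ of loops
$x_{k,1},\dots,x_{k,n}$, with periods $T_{k,i}\to T_i\geq c/2$. Then
$\sum T_i\leq E$.

Embed $M$ in a Euclidean space and put $y_{k,i}(\tau)=x_{k,i}(T_{k,i}\tau)$ for
$\tau\in\R/\Z$. Then
$$
   \int_0^1\bigl|\dot y_{k,i}-T_{k,i}X(y_{k,i})\bigr|^2d\tau
   =T_{k,i}\,D(x_{k,i})\longrightarrow0 .
$$
In particular the $\dot y_{k,i}$ are bounded in $L^2$, so the $y_{k,i}$ are
equicontinuous. By the Arzel\`a--Ascoli theorem, along a further subsequence
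they converge uniformly to loops $y_i$. These satisfy
$$
   y_i(\tau)=y_i(0)+T_i\int_0^\tau X\bigl(y_i(\tau')\bigr)\,d\tau' ,
$$
so $x_i(\tau)=y_i(\tau/T_i)$ is a periodic orbit of period $T_i$. Uniformly
close loops are homotopic. Hence $\sum[x_i]=\sum[x_{k,i}]=0$ for large $k$.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}
It remains to find such loops among the level sets of holomorphic curves.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix $k$ and write $C=C_k$. Call $s<0$ {\em regular} if it is a regular value of
the function $a$ on $C\cap\bigl((-\infty,0)\times M\bigr)$. By compactness of $C$
and Sard's theorem, the regular values form an open set of full measure in
$(-\infty,0)$. For regular $s$ consider the compact surface and its boundary
$$
   \Sigma(s)=C\cap\bigl((-\infty,s]\times M\bigr),\qquad
   \Gamma(s)=\p\Sigma(s)\subset\{s\}\times M .
$$
We regard $\Gamma(s)$ as a finite collection of oriented loops in $M$. It is
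null-homologous, since it bounds the projection of $\Sigma(s)$ to $M$. By
Stokes' theorem,
\begin{equation}\label{eq:Stokes}
   \int_{\Sigma(s)}d\lambda=\int_{\Gamma(s)}\lambda
   =e^{-s}\int_{\Sigma(s)}\om\leq e^{-s}E .
\end{equation}
If $s>-k$, then $\Sigma(s)$ has positive $\om$-area, so $\Gamma(s)$ is nonempty.

Write $v_\xi$ for the $\xi$-component of a tangent vector $v$ in the end. By
\eqref{eq:end},
\begin{equation}\label{eq:pointwise}
   d\lambda(v,Jv)=|v_\xi|^2,\qquad da(Jv)=-\lambda(v).
\end{equation}
The first identity shows that $d\lambda\geq0$ on $\Sigma(s)$, so the left side
of \eqref{eq:Stokes} is nondecreasing in $s$. Comparing with regular values that
tend to $0$, we obtain
\begin{equation}\label{eq:bound}
   \int_{\Sigma(s)}d\lambda=\int_{\Gamma(s)}\lambda\leq E
   \qquad\text{for all regular }s .
\end{equation}

Let $v\neq0$ be tangent to $\Gamma(s)$. Then $da(v)=0$, and $v,Jv$ span the
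tangent plane of $C$. Since $s$ is regular, \eqref{eq:pointwise} gives
$\lambda(v)\neq0$. Scale $v$ so that $\lambda(v)=1$, and put $\nu=-Jv$. Then
$(\nu,v)$ is a positive basis and $da(\nu)=1$, so $v$ defines the boundary
orientation. Thus the components of $\Gamma(s)$ can be parametrized as
normalized loops, and by \eqref{eq:bound} their periods sum to at most $E$. Let
$D(s)$ be the sum of their defects.

We have $(da\wedge\lambda)(\nu,v)=1$ and $d\lambda(\nu,v)=|v_\xi|^2=|v-X|^2$.
On the union of the regular level sets in $C$ this means
$$
   d\lambda=|v-X|^2\,da\wedge\lambda .
$$
On the remaining level sets $d\lambda\geq0$. Fubini's theorem and
\eqref{eq:bound} therefore yield
$$
   \int_{-k}^0D(s)\,ds\leq\int_{C\cap\{a<0\}}d\lambda\leq E .
$$
So there is a regular $s\in(-k,0)$ with $D(s)\leq E/k$. The collections
$\Gamma_k=\Gamma(s)$ chosen in this way satisfy the hypotheses of
Proposition~\ref{prop:loops}.
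\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda$ define a planar contact structure. The assertion is unchanged if
we pull $\lambda$ back by a diffeomorphism or multiply it by a nonzero constant.
By Lemma~\ref{lem:normal} we may therefore assume that $\lambda=g\alpha$ with
$0<g<1$. Then the triple $(W,\om,J)$ of Section~\ref{ss:deep} has a negative end
modelled on $(M,\lambda)$. By Proposition~\ref{prop:deep}, for every $k$ some
sphere $C_k\in\MM$ meets $\{t<e^{-k}\min g\}$. Under \eqref{eq:embed} this set
lies in $(-\infty,-k]\times M$. All the $C_k$ have the same area
$E=\langle[\om],F\rangle$, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abbas} C.~Abbas, {\em Holomorphic open book decompositions}, Duke Math.
J. 158 (2011), 29--82.

\bibitem{ACH} C.~Abbas, K.~Cieliebak and H.~Hofer, {\em The Weinstein conjecture
for planar contact structures in dimension three}, Comment. Math. Helv. 80
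(2005), 771--793.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and
E.~Zehnder, {\em Compactness results in symplectic field theory}, Geom. Topol. 7
(2003), 799--888.

\bibitem{DGZ} M.~D\"orner, H.~Geiges and K.~Zehmisch, {\em Open books and the
Weinstein conjecture}, Q. J. Math. 65 (2014), 869--885; arXiv:1210.7947.

\bibitem{Eliashberg} Y.~Eliashberg, {\em A few remarks about symplectic
filling}, Geom. Topol. 8 (2004), 277--293.

\bibitem{FH} J.~Fish and H.~Hofer, {\em Feral curves and minimal sets}, Ann. of
Math. 197 (2023), 533--738.

\bibitem{Geiges} H.~Geiges, {\em An introduction to contact topology}, Cambridge
University Press, 2008.

\bibitem{GZ} H.~Geiges and K.~Zehmisch, {\em Symplectic cobordisms and the
strong Weinstein conjecture}, Math. Proc. Cambridge Philos. Soc. 153 (2012),
261--279.

\bibitem{Giroux} E.~Giroux, {\em G\'eom\'etrie de contact: de la dimension trois
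vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002),
Vol.~II, 405--414.

\bibitem{Gromov} M.~Gromov, {\em Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Hofer} H.~Hofer, {\em Pseudoholomorphic curves in symplectizations with
applications to the Weinstein conjecture in dimension three}, Invent. Math. 114
(1993), 515--563.

\bibitem{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav, {\em On genericity for
holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal.
7 (1997), 149--159.

\bibitem{Hutchings-index} M.~Hutchings, {\em An index inequality for embedded
pseudoholomorphic curves in symplectizations}, J. Eur. Math. Soc. 4 (2002),
313--361.

\bibitem{Hutchings-survey} M.~Hutchings, {\em Elementary spectral invariants and
three-dimensional Reeb dynamics}, arXiv:2605.12958.

\bibitem{Lerman} E.~Lerman, {\em Symplectic cuts}, Math. Res. Lett. 2 (1995),
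247--258.

\bibitem{McDuff} D.~McDuff, {\em The structure of rational and ruled symplectic
$4$-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{MS} D.~McDuff and D.~Salamon, {\em $J$-holomorphic curves and
symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{Prasad} R.~Prasad, {\em Invariant probability measures from
pseudoholomorphic curves I}, arXiv:2109.00102.

\bibitem{SZ} S.~Suhr and K.~Zehmisch, {\em Polyfolds, cobordisms, and the strong
Weinstein conjecture}, Adv. Math. 305 (2017), 1250--1267; arXiv:1411.5016.

\bibitem{Taubes} C.~H.~Taubes, {\em The Seiberg--Witten equations and the
Weinstein conjecture}, Geom. Topol. 11 (2007), 2117--2202.

\bibitem{TW} W.~Thurston and H.~Winkelnkemper, {\em On the existence of contact
forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{Wendl-open} C.~Wendl, {\em Open book decompositions and stable
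Hamiltonian structures}, Expo. Math. 28 (2010), 187--199.

\bibitem{Wendl-cob} C.~Wendl, {\em Non-exact symplectic cobordisms between
contact $3$-manifolds}, J. Differential Geom. 95 (2013), 121--182.

\bibitem{Wendl-book} C.~Wendl, {\em Holomorphic curves in low dimensions},
Lecture Notes in Mathematics 2216, Springer, 2018.

\end{thebibliography}

\end{document}
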